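\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title{Quasi-rectifiable Lie algebras and Poisson brackets\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grundland and de Lucas classified the indecomposable quasi-rectifiable Lie algebras of dimension at most five. We remove both the bound on the dimension and the assumption of linearity. First, we list all quasi-rectifiable bases of all Lie algebras. We then study Poisson brackets of the form $\{x_i,x_j\}=f_{ij}(x_i,x_j)$, which describe quasi-rectifiable families of Hamiltonian vector fields. Near a generic point, a separate change of each variable makes every $f_{ij}$ a biquadratic polynomial, except on disjoint pairs of indices whose brackets we determine. For three variables we find all solutions. For any number of variables, the non-degenerate complex solutions are given by one formula involving the Weierstrass function. As an application, every quasi-rectifiable Lie algebra of vector fields is put into an explicit quasi-rectifiable form.
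\end{abstract}

{\bf Keywords:} quasi-rectifiable Lie algebra, Poisson bracket, classical Yang--Baxter equation, Riemann invariants.

{\bf MSC 2020:} 53D17 (primary); 17B05, 17B66, 35Q35 (secondary).

\tableofcontents

\section{Introduction}

Pointwise independent vector fields $X_1,\ldots,X_r$ are called \emph{quasi-rectifiable} when each $[X_i,X_j]$ is a combination of $X_i$ and $X_j$. This condition governs elastic superpositions of Riemann waves in hydrodynamic-type systems. Grundland and de Lucas \cite{GL} isolated two algebraic structures behind it. Constant coefficients lead to \emph{quasi-rectifiable Lie algebras}, which have a basis with $[e_i,e_j]\in\langle e_i,e_j\rangle$. They classified the indecomposable ones up to dimension five, by inspecting tables. Hamiltonian vector fields lead to Poisson brackets
\begin{equation}\label{eq:bracket}
\{x_i,x_j\}=f_{ij}(x_i,x_j),\qquad 1\le i\ne j\le r.
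\end{equation}
The Lie algebras correspond to the linear brackets of this form. Which nonlinear functions $f_{ij}$ can occur is not determined in \cite{GL}. The later papers \cite{CG1,CG2} develop the theory in another direction, towards Lie modules and non-elastic superpositions.

Part of the linear problem is implicit in older work. A basis is quasi-rectifiable exactly when its coordinate hyperplanes are subalgebras, and hyperplane subalgebras were studied by Hofmann \cite{Ho} and Poguntke \cite{Po}. Moreover, every subalgebra then has a complementary subalgebra, and Lie algebras with this property are described by Towers \cite{To}. The isomorphism types in Corollary \ref{cor:iso} can be deduced from these works, and we claim no novelty for them. Applications need more than the isomorphism type, because the basis represents the waves and may only be rescaled. Our first result, Theorem \ref{th:bases}, classifies the bases themselves in every dimension. It also leads to two corrections of the five-dimensional list in \cite{GL}. Related defining relations occur for diffusion algebras \cite{PT}.

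Our main results concern \eqref{eq:bracket} with arbitrary smooth or holomorphic $f_{ij}$. Theorem \ref{th:three} gives all solutions for $r=3$. Theorem \ref{th:main} shows that, for every $r$, the $f_{ij}$ become polynomials of degree at most two in each variable after a change $x_i\mapsto\phi_i(x_i)$. The only exceptions are disjoint pairs of indices, each carrying one arbitrary function in a prescribed way. Theorem \ref{th:nondeg} then classifies, for every $r$, the complex polynomial solutions in which no $f_{ij}$ has a factor depending on a single variable. They are rational, trigonometric or elliptic.

Let us indicate the closest earlier work on the nonlinear problem. The separable solutions $f_{ij}=c_{ij}\xi_i(x_i)\xi_j(x_j)$ are studied in \cite{HF}. It is well known that $r$-matrices produce Poisson structures on products (see e.g.\ \cite{LM}), and the brackets of Theorem \ref{th:nondeg} come from the elliptic $r$-matrix of $\mathfrak{sl}_2$ \cite{Sk} and its limits. Our contribution is the converse. The classification of Belavin and Drinfeld \cite{BD} assumes a finite-dimensional simple Lie algebra and a meromorphic dependence on a spectral parameter. Here both are conclusions. Adler, Bobenko and Suris \cite{ABS} classified non-degenerate multi-affine polynomials in four variables. We use their notion of non-degeneracy and their discriminant identity. Once Theorem \ref{th:three} is known, the case $r=3$ of Theorem \ref{th:nondeg} is essentially their list. Finally, the proof of Theorem \ref{th:three} starts from the hexagonality conditions of web geometry \cite{BB}, although we do not know of a source for its conclusion.

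Our nonlinear results are local and hold near generic points. For $r\ge4$, we do not list the polynomial solutions that are degenerate and nonlinear.

Section \ref{sec:lin} treats Lie algebras. Section \ref{sec:poisson} reduces general brackets to polynomial ones, and Section \ref{sec:nondeg} classifies the non-degenerate ones. Section \ref{sec:app} contains applications. The Appendix tabulates the indecomposable Lie algebras up to dimension six.

\section{Quasi-rectifiable Lie algebras of arbitrary dimension}\label{sec:lin}

In this section the ground field is $\mathbb R$ or $\mathbb C$.

\subsection{Classification of quasi-rectifiable bases}

Write the relations of a quasi-rectifiable basis as
\begin{equation}\label{eq:aij}
[e_i,e_j]=a_{ij}e_j-a_{ji}e_i,\qquad i\neq j.
\end{equation}
The rescaling $e_i\mapsto c_ie_i$ replaces $a_{ij}$ by $c_ia_{ij}$. Taking the coefficient of $e_k$ in the Jacobi identity for $e_i,e_j,e_k$ shows that \eqref{eq:aij} defines a Lie algebra if and only if
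\begin{equation}\label{eq:binom}
a_{ij}a_{jk}=a_{ji}a_{ik}\qquad\text{for all distinct }i,j,k.
\end{equation}

\begin{theorem}\label{th:bases}
After a quasi-rectifiable basis has been rescaled, its index set splits into cyclically ordered triples $C_\alpha$, non-empty blocks $B_\beta$ and a set $K$, so that
\begin{equation}\label{eq:normal}
\begin{aligned}
{}[e_i,e_j]&=e_i+e_j, && j\text{ the successor of }i\text{ in }C_\alpha,\\
[e_i,e_j]&=e_j-e_i, && i,j\in B_\beta,\\
[e_i,e_k]&=\lambda_{\beta k}e_k, && i\in B_\beta,\ k\in K,
\end{aligned}
\end{equation}
and all other pairs commute. Conversely, every such partition and every matrix $(\lambda_{\beta k})$ define a Lie algebra.
\end{theorem}

\begin{proof}
Let $K$ be the set of those $k$ with $a_{kj}=0$ for all $j$. If $a_{ij}\ne0$ and $a_{ji}=0$, then \eqref{eq:binom} gives $j\in K$. If $a_{ij}a_{jk}\neq0$ and $i\ne k$, it gives $a_{ik}\ne0$. Hence ``$i=j$ or $a_{ij}\ne0$'' is an equivalence relation outside $K$. Let $B$ be one of its classes.

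If $|B|\le2$, a rescaling gives $a_{ij}=1$ on $B$.

If $B=\{1,2,3\}$, rescale so that $a_{12}=a_{23}=a_{31}=1$. Then $a_{21}a_{13}=a_{32}a_{21}=a_{13}a_{32}=1$, so $a_{21}=a_{32}=a_{13}=\pm1$. The plus sign gives a block, and the minus sign gives a cyclic triple.

If $|B|\ge4$, fix $k\in B$ and rescale so that $a_{ik}=1$ for $i\in B'=B\setminus\{k\}$. For distinct $i,j,l\in B'$, equation \eqref{eq:binom} gives first $a_{ij}=a_{ji}$ and then $a_{jl}=a_{il}$. Thus $a_{ij}$ is a constant $\mu$ on $B'$. The equation for $(k,i,j)$ reads $a_{kj}=\mu a_{ki}$. Since $|B'|\ge3$, the $a_{ki}$ are all equal and $\mu=1$. Rescaling $e_k$ gives a block.

Finally, let $k\in K$. By \eqref{eq:binom}, the number $a_{ik}$ is the same for all $i$ in a block. On a cyclic triple one has $a_{1k}=-a_{2k}=a_{3k}=-a_{1k}$, so these numbers vanish. The converse follows by substitution in \eqref{eq:binom}.
\end{proof}

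\subsection{On isomorphism classes and indecomposable Lie algebras}

\begin{corollary}\label{cor:iso}
A Lie algebra is quasi-rectifiable if and only if it is isomorphic to $\mathfrak{sl}_2^{\oplus m}\oplus(\mathfrak a\ltimes\mathfrak v)$, where $m\ge0$, the Lie algebras $\mathfrak a,\mathfrak v$ are Abelian, and $\mathfrak a$ acts diagonally in some basis of $\mathfrak v$.
\end{corollary}

\begin{proof}
The basis $-x\partial_x$, $(x-1)\partial_x$, $x(1-x)\partial_x$ of $\mathfrak{sl}_2$ satisfies the relations of a cyclic triple. Choose $b_\beta\in B_\beta$, and let the $e_{b_\beta}$ span $\mathfrak a$. Let $\mathfrak v$ be spanned by the $e_k$, $k\in K$, and the $e_i-e_{b_\beta}$, $i\in B_\beta\setminus\{b_\beta\}$. By \eqref{eq:normal}, these vectors commute and are eigenvectors of $\mathfrak a$. Conversely, cyclic triples, a basis of $\mathfrak a$ and an eigenbasis of $\mathfrak v$ together form a quasi-rectifiable basis.
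\end{proof}

Let $\mu_1,\ldots,\mu_q\in\mathfrak a^*$ be the weights of $\mathfrak g=\mathfrak a\ltimes\mathfrak v$. If one of them is zero, or if they do not span $\mathfrak a^*$, then $\mathfrak g$ has a one-dimensional direct summand. Otherwise $\mathfrak v=[\mathfrak g,\mathfrak g]$ and $\mathfrak a\simeq\mathfrak g/[\mathfrak g,\mathfrak g]$. The list of weights, up to order and linear isomorphisms of $\mathfrak a$, is then a complete invariant. A decomposition of $\mathfrak g$ splits both $[\mathfrak g,\mathfrak g]$ and $\mathfrak g/[\mathfrak g,\mathfrak g]$. It therefore exists exactly when the weights lie in the union of two complementary non-zero subspaces of $\mathfrak a^*$. In particular, an indecomposable $\mathfrak g$ of dimension $n\ge3$ has $1\le\dim\mathfrak a\le(n-1)/2$. This gives Table \ref{tab}.

The table differs from those of \cite{GL} in two places. The real Lie algebra $\mathfrak s_{5,11}$ is marked there as quasi-rectifiable. It is not, since it is solvable and $\operatorname{ad}e_5$ has non-real eigenvalues. On the other hand, the five-dimensional family with weights $(1,0),(0,1),(a,b)$, $ab\neq0$, is indecomposable and quasi-rectifiable, but is not listed as such.

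\section{Quasi-rectifiable Poisson brackets}\label{sec:poisson}

\subsection{Definition and general properties}

A \emph{box} is a product of intervals, on which functions are smooth, or of discs, on which they are holomorphic. The proofs cover both cases. A statement holds \emph{generically} if every sub-box contains a smaller one on which it holds. It then holds near each point of a dense open set. In proving such statements we may assume that any given function vanishes either identically or nowhere.

\begin{definition}
A Poisson bracket on a box is \emph{quasi-rectifiable} if it has the form \eqref{eq:bracket}. A \emph{reparametrisation} is a change of coordinates $x_i\mapsto\phi_i(x_i)$. It replaces $f_{ij}$ by $\phi_i'\phi_j'f_{ij}$.
\end{definition}

With $W_i(f,g)=f\partial_ig-g\partial_if$, the Jacobi identity reads
\begin{equation}\label{eq:jac}
W_i(f_{ij},f_{ik})+W_j(f_{jk},f_{ji})+W_k(f_{ki},f_{kj})=0.
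\end{equation}
This is the classical Yang--Baxter equation for vector fields on a line.

Let $V_{ij}$ be the span of the vector fields $f_{ij}(\cdot,c)\partial_i$, where $c$ runs over the values of $x_j$. It is independent of the parametrisation. We call $f_{ij}$ \emph{separable} if it has the form $\xi(x_i)\eta(x_j)$, that is, if $\dim V_{ij}\le1$. We call it \emph{biquadratic} if it is a polynomial of degree at most two in each variable. A coordinate $x$ is \emph{adapted} to a space $V$ of vector fields if $V\subset\langle\partial_x,x\partial_x,x^2\partial_x\rangle$. By interpolation, $f_{ij}$ is biquadratic exactly when $x_i$ is adapted to $V_{ij}$ and $x_j$ is adapted to $V_{ji}$.

We use the Schwarzian derivative $\mathcal S_xw=w'''/w'-\frac32(w''/w')^2$. It vanishes exactly on M\"obius transformations, every function is locally a Schwarzian derivative, and
\[
\mathcal S_x(\Phi\circ w)=(\mathcal S\Phi)(w)\,w'^2+\mathcal S_xw .
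\]
Put $q=\mathcal S_xw$ and suppose that $G(w)=\xi(x)w'$. Applying the chain rule to $w+\epsilon G(w)$ and to $w(x+\epsilon\xi)$ gives
\begin{equation}\label{eq:var}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}\mathcal S_x\big(w+\epsilon G(w)\big)=G'''(w)\,w'^2=\xi'''+2q\xi'+q'\xi .
\end{equation}

\begin{lemma}\label{lem:unique}
If $\dim V\ge2$, any two coordinates adapted to $V$ differ by a M\"obius transformation.
\end{lemma}

\begin{proof}
Let $x,w$ be adapted and let $q=\mathcal S_xw$. For $\xi\partial_x\in V$, formula \eqref{eq:var} gives $(q\xi^2)'=0$. This holds for two non-proportional polynomials $\xi$, so $q=0$.
\end{proof}

A \emph{symmetry} of $f(x,y)$ is a pair $(\xi(x),\eta(y))$ such that $\xi\partial_x+\eta\partial_y$ preserves $f\,\partial_x\wedge\partial_y$, that is,
\begin{equation}\label{eq:sym}
\xi f_x+\eta f_y=(\xi'+\eta')f.
\end{equation}

\begin{lemma}\label{lem:sym}
Suppose that $f$ and $(\ln f)_{xy}$ vanish nowhere.
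\begin{enumerate}
\item[(a)] If $f$ has two linearly independent symmetries, a reparametrisation makes it biquadratic on some sub-box.
\item[(b)] If $f$ is biquadratic, the components of its symmetries are polynomials of degree at most two.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\eta$ vanishes on an open set, then dividing \eqref{eq:sym} by $f$ and differentiating in $y$ gives $\xi\equiv0$. In the same way, $\eta\equiv0$ follows. Hence independent symmetries remain independent on sub-boxes, and on some sub-box the first one can be reparametrised to $(1,1)$.

The function $\kappa=f(\ln f)_{xy}$ is invariant under reparametrisations, so every symmetry annihilates it. Thus $\kappa=\kappa(x-y)$, and the second symmetry gives $(\xi(x)-\eta(y))\kappa'=0$. Since $\xi(x)-\eta(y)\not\equiv0$, the function $\kappa$ is a non-zero constant on a sub-box. This is Liouville's equation \cite{Li}, whose local solutions are
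\[
f=\frac{\kappa\,(\phi(x)-\psi(y))^2}{2\phi'(x)\psi'(y)}.
\]
In the coordinates $\phi,\psi$, the function $f$ becomes $\frac\kappa2(\phi-\psi)^2$.

(b) Three derivatives of \eqref{eq:sym} in $x$ give $\xi''''+2\xi'''(\ln f)_x=0$. A derivative in $y$ then gives $\xi'''=0$. The same argument applies to $\eta$.
\end{proof}

\subsection{On brackets in three variables}

A polynomial is \emph{multi-affine} if it has degree at most one in each variable.

\begin{theorem}\label{th:three}
Generically, and up to reparametrisations and permutations of the variables, the quasi-rectifiable brackets in three variables are the following:
\begin{enumerate}
\item[(I)] $f_{13}=f_{23}=0$, with $f_{12}$ arbitrary;
\item[(II)] $f_{13}=f_{23}=1$ and $f_{12}=F(x_1-x_2)$, with $F$ arbitrary;
\item[(III)] $f_{ij}=R\,\partial_kP-P\,\partial_kR$ for the cyclic permutations $(i,j,k)$ of $(1,2,3)$, where $P,R$ are multi-affine.
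\end{enumerate}
\end{theorem}

\begin{proof}
Put $\omega=f_{23}dx_1+f_{31}dx_2+f_{12}dx_3$. Then \eqref{eq:jac} is equivalent to $\omega\wedge d\omega=0$. Types (I) and (II) satisfy this equation. So does type (III), for which $\omega=R\,dP-P\,dR$ and $f_{ij}$ is independent of $x_k$. We show that there are no other solutions.

\emph{Step 1: reduction to the main case.} If two brackets vanish, we have type (I). Suppose next that $f_{13},f_{23}$ do not vanish and that their ratio is independent of $x_3$. By \eqref{eq:jac}, this includes the case in which only $f_{12}$ vanishes. For a fixed $c$, we have
\[
f_{13}(x_1,x_3)/f_{13}(x_1,c)=f_{23}(x_2,x_3)/f_{23}(x_2,c),
\]
so both sides equal a function $\zeta(x_3)$. Hence $f_{13}=\xi(x_1)\zeta(x_3)$ and $f_{23}=\eta(x_2)\zeta(x_3)$. Reparametrise so that $\xi=\eta=\zeta=1$. Then \eqref{eq:jac} becomes $(\partial_1+\partial_2)f_{12}=0$, which is type (II).

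We may now assume that the three brackets vanish nowhere. Choose a Casimir function $w$, so that $dw$ is a non-zero multiple of $\omega$. Denote its derivatives by subscripts. For $\{i,j,k\}=\{1,2,3\}$, set
\[
E_i=\frac1{w_i}\partial_i,\qquad t_k=\frac{w_{ij}}{w_iw_j}=E_i\ln w_j .
\]
One has $E_3\ln(f_{23}/f_{31})=E_3\ln(w_1/w_2)=t_2-t_1$. If two of the $t_k$ coincide, we are therefore in type (II). Assume from now on that $t_1,t_2,t_3$ are distinct at every point.

\emph{Step 2: derivatives of the Schwarzians.} Since $w_i/w_j=\pm f_{jk}/f_{ik}$, we have
\begin{equation}\label{eq:hex}
(E_i-E_j)t_k=\frac{\partial_i\partial_j\ln(w_i/w_j)}{w_iw_j}=0 .
\end{equation}
The vector field $E_i-E_j$ has the independent first integrals $x_k$ and $w$, so $t_k=t_k(x_k,w)$. Choose a non-vanishing $G_k(x_k,w)$ with $\partial_wG_k=t_kG_k$, and put
\[
T_k(x_k,w)=\frac{\partial_w^3G_k}{G_k}.
\]
The quotient $w_j/G_k(x_k,w)$ is independent of $x_i$, because its logarithmic derivative is $w_{ij}/w_j-t_kw_i=0$. For fixed $x_j,x_k$, the variation $w_j$ of $w$ is thus a constant multiple of $G_k(x_k,w)$. Formula \eqref{eq:var} gives
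\begin{equation}\label{eq:dS}
\partial_j\,\mathcal S_{x_i}w=w_i^2w_jT_k .
\end{equation}
The equality $\partial_3\partial_2\mathcal S_{x_1}w=\partial_2\partial_3\mathcal S_{x_1}w$, divided by $w_1^2w_2w_3$, becomes
\begin{equation}\label{eq:cross}
E_3T_3+(2t_2+t_1)T_3=E_2T_2+(2t_3+t_1)T_2 .
\end{equation}
The sum of \eqref{eq:cross} and its two cyclic images is
\[
(t_2-t_3)T_1+(t_3-t_1)T_2+(t_1-t_2)T_3=0.
\]
The three points $(t_k,T_k)$ are therefore collinear. Hence there are unique functions $A,S$ of $x_1,x_2,x_3$ such that
\begin{equation}\label{eq:line}
T_k=A+2t_kS,\qquad k=1,2,3.
\end{equation}

\emph{Step 3: $S$ depends only on $w$.} Put $s_i=E_iS-A$. From
\[
E_kt_k=\frac{w_{123}}{w_1w_2w_3}-t_k(t_i+t_j)
\]
we get $E_3t_3-E_2t_2=t_1(t_2-t_3)$. When \eqref{eq:line} is inserted into \eqref{eq:cross}, this identity cancels the terms containing $S$ undifferentiated. What remains is
\[
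E_3A-E_2A+2t_3s_3-2t_2s_2=0.
\]
On the other hand, $E_2-E_3$ annihilates $T_1$ and $t_1$, so
\[
E_2A-E_3A+2t_1(s_2-s_3)=0.
\]
Let $d_1=t_2-t_3$, $d_2=t_3-t_1$ and $d_3=t_1-t_2$. Adding the last two equations and permuting cyclically, we obtain
\[
d_3s_2+d_2s_3=0,\qquad d_1s_3+d_3s_1=0,\qquad d_2s_1+d_1s_2=0 .
\]
The determinant of this system is $2d_1d_2d_3\ne0$. Thus all $s_i$ vanish, which means $dS=A\,dw$. Consequently $S=S(w)$ and $A=S'(w)$.

\emph{Step 4: choice of coordinates.} Choose $\Phi$ with $\mathcal S\Phi=-S$, and let $\tilde w=\Phi(w)$. Then $\mathcal S_{x_i}\tilde w=\mathcal S_{x_i}w-Sw_i^2$. By \eqref{eq:dS} and \eqref{eq:line},
\[
\partial_j\,\mathcal S_{x_i}\tilde w=w_i^2w_j\,(T_k-S'-2t_kS)=0,\qquad j\neq i.
\]
So $\mathcal S_{x_i}\tilde w$ depends only on $x_i$, and it equals $\mathcal S\phi_i$ for some $\phi_i(x_i)$. Take the $\phi_i$ as new coordinates, again written $x_i$. The Casimir function $\tilde w$ is now a M\"obius function of each variable separately.

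By the invariance of the cross-ratio, $\tilde w$ is a rational expression in $x_1$ and in its restrictions to three fixed values of $x_1$. Repeating this for $x_2$ and $x_3$ shows that $\tilde w$ is rational. Write $\tilde w=P/R$ in lowest terms. For generic values of two variables, $P$ and $R$ remain coprime and keep their degrees in the third. Hence they are multi-affine.

In the new coordinates, $\omega=\nu(R\,dP-P\,dR)$ for some function $\nu$. The coefficients of $dx_i$ in $\omega$ and in $R\,dP-P\,dR$ are both independent of $x_i$. So $\nu$ is constant, and it can be absorbed into $P$.
\end{proof}

For example, the cyclic triple of $\mathfrak{sl}_2$ is of type (III), with $R=1$ and $P=x_1x_2+x_2x_3+x_3x_1$.

\subsection{On brackets in any number of variables}

\begin{theorem}\label{th:main}
Consider a quasi-rectifiable bracket in $r$ variables. Generically, there are a reparametrisation and a set $\mathcal M$ of disjoint pairs of indices such that $f_{ij}$ is biquadratic whenever $\{i,j\}\notin\mathcal M$, and each $\{i,j\}\in\mathcal M$ satisfies one of the following:
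\begin{enumerate}
\item[(a)] $f_{ik}=f_{jk}=0$ for all $k\neq i,j$;
\item[(b)] $f_{ij}=F_{ij}(x_i-x_j)$, and $f_{ik}=f_{jk}$ is a function of $x_k$ alone for all $k\neq i,j$.
\end{enumerate}
The Jacobi identity is preserved if such an $f_{ij}$ is replaced by any function of $x_i,x_j$ in case (a), or by any function of $x_i-x_j$ in case (b).
\end{theorem}

\begin{proof}
After shrinking the box finitely many times, we may assume three things. First, every triple of variables has one of the types in Theorem \ref{th:three}, in coordinates depending on the triple. Second, each $f_{ij}$ is zero, or is separable without zeros, or satisfies the hypothesis of Lemma \ref{lem:sym}. Third, each $f_{ij}$ can be made biquadratic either on the whole box or on no sub-box. Let $\mathcal M$ consist of the pairs for which it can be done on no sub-box. Their brackets are not separable.

In types (I) and (II), the functions $f_{13},f_{23}$ are separable. So if $f_{ij}$ is not separable and $\{i,j,k\}$ is of type (I) or (II), then
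\begin{equation}\label{eq:apex}
f_{ik}=\xi_k(x_i)\zeta_k(x_k),\qquad f_{jk}=\eta_k(x_j)\zeta_k(x_k).
\end{equation}
Here $(\xi_k,\eta_k)$ is a symmetry of $f_{ij}$, which is zero or has nowhere vanishing components. It suffices to find, for each $i$, one coordinate adapted to all $V_{ik}$ with $\{i,k\}\notin\mathcal M$, chosen so that (a) or (b) holds.

Suppose first that $\{i,j\}\in\mathcal M$. No triple $\{i,j,k\}$ is of type (III), so \eqref{eq:apex} holds for all $k$. In particular, the pairs in $\mathcal M$ are disjoint. By Lemma \ref{lem:sym}(a), the symmetries $(\xi_k,\eta_k)$ are proportional. If they all vanish, (a) holds. Otherwise, choose $x_i,x_j$ so that they are multiples of $(1,1)$, and (b) holds. In both cases $V_{ik}\subset\langle\partial_i\rangle$ and $V_{jk}\subset\langle\partial_j\rangle$.

Suppose next that $i$ belongs to no pair of $\mathcal M$ and that some $f_{ij}$ is not separable. Choose $x_i$ adapted to $V_{ij}$, and let $k\ne i,j$. If \eqref{eq:apex} holds, then $x_i$ is adapted to $V_{ik}$ by Lemma \ref{lem:sym}(b). Otherwise the triple is of type (III), so some coordinate is adapted to both $V_{ij}$ and $V_{ik}$. By Lemma \ref{lem:unique}, it is a M\"obius transform of $x_i$. Hence $x_i$ is again adapted to $V_{ik}$.

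Suppose finally that every $f_{ij}$ with the given $i$ is separable. Write $V_{ij}=\langle Y_j\rangle$, where $Y_j$ is zero or has no zeros. Fixing $x_j,x_k$ in \eqref{eq:jac} shows that $[Y_j,Y_k]\in\langle Y_j,Y_k\rangle$. So $\sum_jV_{ij}$ is zero or a finite-dimensional transitive Lie algebra of vector fields on a line. By Lie's classification \cite[Ch.~2]{Ol}, such a Lie algebra is contained in $\langle\partial_x,x\partial_x,x^2\partial_x\rangle$ for some local coordinate $x$.

For the last assertion, note that \eqref{eq:jac} reduces to $f_{ik}\,(\partial_i+\partial_j)f_{ij}=0$ when $\{i,j\}\in\mathcal M$.
\end{proof}

Setting the exceptional $f_{ij}$ equal to zero leaves a \emph{biquadratic bracket}, namely one in which all $f_{ij}$ are biquadratic. These are exactly the algebraic Poisson structures on $(\mathbb P^1)^r$. Thus every quasi-rectifiable bracket is generically obtained from such a structure by inserting at most $\lfloor r/2\rfloor$ arbitrary functions.

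\section{Classification of non-degenerate brackets}\label{sec:nondeg}

We now work over $\mathbb C$. The results apply to real biquadratic brackets after complexification.

\subsection{Matrix form and non-degeneracy}

Put
\[
\chi(x)=\Big(\frac{1+x^2}2,\ \mathrm i\,\frac{1-x^2}2,\ -\mathrm ix\Big)^T .
\]
The map $v\mapsto v^T\chi(x)\partial_x$ identifies $(\mathbb C^3,\times)$ with $\langle\partial_x,x\partial_x,x^2\partial_x\rangle$, and the M\"obius group with $SO_3(\mathbb C)$. The discriminant of $v^T\chi(x)$ is $-v^Tv$. The vectors $\chi(x)$, $x\in\mathbb P^1$, parametrise the conic of isotropic lines, on which $v^Tv=0$.

A biquadratic bracket is given by $3\times3$ matrices:
\[
f_{ij}=\chi(x_i)^TM_{ij}\,\chi(x_j),\qquad M_{ji}=-M_{ij}^T .
\]
M\"obius transformations act by $M_{ij}\mapsto O_iM_{ij}O_j^T$ with $O_i\in SO_3(\mathbb C)$. Equation \eqref{eq:jac} states that, for all $a,b,c\in\mathbb C^3$,
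\begin{equation}\label{eq:matjac}
\det(a,M_{ij}b,M_{ik}c)+\det(b,M_{jk}c,M_{ji}a)+\det(c,M_{ki}a,M_{kj}b)=0 .
\end{equation}

\begin{definition}
A matrix $M$ is \emph{non-degenerate} if $\ker M$ and $\ker M^T$ contain no non-zero isotropic vector. A biquadratic bracket is \emph{non-degenerate} if all its matrices $M_{ij}$ are.
\end{definition}

Equivalently, the curve $f_{ij}=0$ in $\mathbb P^1\times\mathbb P^1$ contains no line on which $x_i$ or $x_j$ is constant \cite[Definition 2]{ABS}. Every plane contains isotropic vectors, so a non-degenerate $M$ has rank at least two. Its image is $\mathbb C^3$ or a plane $v^\perp$ with $v\notin v^\perp$. In both cases it generates the Lie algebra $(\mathbb C^3,\times)$.

We shall use the following fact repeatedly. If an eigenspace of a symmetric matrix is a line $\langle v\rangle$, then the eigenvalue is simple if and only if $v^Tv\neq0$. Indeed, after subtracting the eigenvalue, the image of the matrix is $v^\perp$.

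\begin{lemma}\label{lem:witt}
If $M,L$ are non-degenerate, $MM^T=LL^T$ and $\det M=\det L$, then $M=LO$ for some $O\in SO_3(\mathbb C)$.
\end{lemma}

\begin{proof}
Since $\ker M\cap\im M^T=\ker M\cap(\ker M)^\perp=0$, we have
\begin{equation}\label{eq:ker}
\ker MM^T=\ker M^T .
\end{equation}
The same holds for $L$. So $L^Tv\mapsto M^Tv$ is a well-defined bijective isometry from $\im L^T$ to $\im M^T$. By Witt's theorem, $M=LO$ with $O$ orthogonal. If $L$ is invertible, then $\det O=1$. Otherwise the reflection $Z$ along $\ker L$ satisfies $LZ=L$, and one of $O$, $ZO$ has determinant one.
\end{proof}

\begin{lemma}\label{lem:third}
Suppose that $M_{12},M_{13}$ are non-degenerate and that \eqref{eq:matjac} holds for $(1,2,3)$. Then $M_{13}\ne M_{12}O$ for all $O\in SO_3(\mathbb C)$, and $M_{23}$ is determined by $M_{12}$ and $M_{13}$.
\end{lemma}

\begin{proof}
If the first claim fails, a M\"obius transformation of $x_3$ gives $M_{12}=M_{13}=M$. With $L=M_{23}$, equation \eqref{eq:matjac} becomes
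\[
Mb\times Mc=M(b\times Lc-L^Tb\times c).
\]
Thus $\im M$ is a subalgebra, so $M$ is invertible. Taking $b=c$ gives $b\times(L+L^T)b=0$ for all $b$. Hence $L$ is the sum of a scalar matrix and a skew-symmetric matrix $Z$. Since $Z$ is a derivation of the cross product, $Mb\times Mc=MZ(b\times c)$. The left-hand sides span $\mathbb C^3$, whereas $Z$ is singular. This is a contradiction.

Let $\mathfrak l\subset\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ be generated by the pairs $(M_{21}a,M_{31}a)$. It projects onto both simple summands, so it is either the whole sum or the graph of an automorphism. The first claim excludes a graph. By \eqref{eq:jac}, every element of $\mathfrak l$ is a symmetry of the difference $D(x_2,x_3)$ of two solutions $f_{23}$. The symmetries $(1,0)$ and $(x_2,0)$ give $\partial_2D=0$ and $x_2\partial_2D=D$. So $D=0$.
\end{proof}

\begin{lemma}\label{lem:disc}
For a bracket of type (III), the matrix $M_{ij}M_{ij}^T-M_{ik}M_{ik}^T$ is scalar.
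\end{lemma}

\begin{proof}
For a multi-affine polynomial $Q(x_1,\ldots,x_4)$, the discriminant of $Q_{x_3}Q_{x_4}-QQ_{x_3x_4}$ in $x_2$ equals that of $Q_{x_2}Q_{x_4}-QQ_{x_2x_4}$ in $x_3$ \cite[Lemma 1]{ABS}. For $Q=P-x_4R$, these two polynomials are $-f_{12}$ and $f_{13}$. Hence the quadratic form of $M_{12}M_{12}^T-M_{13}M_{13}^T$ vanishes on the conic $\chi(x_1)$, and this matrix is scalar. The other cases follow by permuting the indices.
\end{proof}

\subsection{On rational, trigonometric and elliptic brackets}

Let $J$ be a symmetric traceless $3\times3$ matrix. Let $\wp$ be the Weierstrass function with invariants $g_2=2\tr J^2$ and $g_3=4\det J$, so that $\wp'^2=4\det(\wp I-J)$. If $J$ has a multiple eigenvalue $e$, this means that $\wp(u)=e+3e/\sinh^2(\sqrt{3e}\,u)$, or $\wp(u)=u^{-2}$ when $e=0$. In all cases, the poles of $\wp$ form its group of periods $\Lambda$. The values of $\wp$ are all complex numbers other than a multiple eigenvalue of $J$. Define
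\begin{equation}\label{eq:rho}
\rho(u)=\frac{2J^2+2\wp(u/2)J-\big(\wp(u/2)^2+g_2/4\big)I}{\wp'(u/2)} .
\end{equation}
This matrix is symmetric, odd in $u$, and finite for $u\notin\Lambda$. It behaves like $I/u$ at the origin. The duplication formula
\[
\wp(2v)\,\wp'(v)^2=(\wp(v)^2+g_2/4)^2+2g_3\wp(v)
\]
and the Cayley--Hamilton identity $4J^3=g_2J+g_3I$ give
\begin{equation}\label{eq:square}
\rho(u)^2=\wp(u)I-J,\qquad \det\rho(u)=-\wp'(u)/2 .
\end{equation}
The sign of the determinant is fixed by the behaviour at the origin. Since $\wp(u)$ is never a multiple eigenvalue of $J$, the matrix $\rho(u)$ is non-degenerate.

\begin{theorem}\label{th:nondeg}
Let $r\ge2$. Up to M\"obius transformations, the non-degenerate biquadratic Poisson brackets in $r$ variables are exactly
\begin{equation}\label{eq:answer}
\{x_i,x_j\}=\chi(x_i)^T\rho(u_i-u_j)\,\chi(x_j),
\end{equation}
where $J$ is symmetric and traceless, and $u_1,\ldots,u_r\in\mathbb C$ are distinct modulo $\Lambda$.
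\end{theorem}

\begin{proof}
We first recall why \eqref{eq:answer} is a Poisson bracket (cf.\ \cite{BD,Sk}). By continuity in $J$, we may assume that its eigenvalues are distinct. After a rotation, $\rho=\operatorname{diag}(\rho_1,\rho_2,\rho_3)$. Then \eqref{eq:matjac} reduces to
\[
\rho_a(u)\rho_c(v)-\rho_b(v)\rho_a(u+v)-\rho_b(u)\rho_c(u+v)=0,\qquad\{a,b,c\}=\{1,2,3\}.
\]
By \eqref{eq:square}, translations by $\Lambda$ multiply each $\rho_a$ by signs and preserve $\rho_1\rho_2\rho_3$. The signs of $\rho_a$ are not all positive, since $\rho_a$ has a single simple pole modulo $\Lambda$. As a function of $u$, the left-hand side above transforms with the signs of $\rho_a$. Its residues at $u=0$ and $u=-v$ vanish. It is therefore bounded and entire, hence constant, hence zero.

Conversely, consider a non-degenerate bracket. No $f_{ij}$ is separable, so each triple is of type (III) on some box. By Lemma \ref{lem:unique}, the coordinates of Theorem \ref{th:three} are M\"obius transforms of the given ones. Lemma \ref{lem:disc} therefore provides one symmetric traceless matrix $J$ and numbers $z_j$ such that
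\[
M_{1j}M_{1j}^T=z_jI-J,\qquad j=2,\ldots,r.
\]
By \eqref{eq:ker}, the kernel of $z_jI-J$ is zero or a non-isotropic line. So $z_j$ is not a multiple eigenvalue of $J$, and $z_j=\wp(u_j)$ for some $u_j\notin\Lambda$. Since $(\det M_{1j})^2=\wp'(u_j)^2/4$, the sign of $u_j$ can be chosen so that $\det M_{1j}=\det\rho(-u_j)$. Put $u_1=0$. By Lemma \ref{lem:witt}, M\"obius transformations of $x_2,\ldots,x_r$ give
\[
M_{1j}=\rho(u_1-u_j),\qquad j=2,\ldots,r .
\]
Let $j,k\ge2$ be distinct. If $u_j-u_k\in\Lambda$, then \eqref{eq:square} and Lemma \ref{lem:witt} give $M_{1k}=M_{1j}O$ with $O\in SO_3(\mathbb C)$. This contradicts Lemma \ref{lem:third}. Hence $\rho(u_j-u_k)$ is finite. By the first part of the proof, it solves the same equation \eqref{eq:matjac} for $(1,j,k)$ as $M_{jk}$ does. Lemma \ref{lem:third} gives $M_{jk}=\rho(u_j-u_k)$.
\end{proof}

For instance, $J=0$ gives $\rho(u)=I/u$ and
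\[
\{x_i,x_j\}=\frac{(x_i-x_j)^2}{2(u_i-u_j)} .
\]
In the elliptic case, a condition on a single $f_{ij}$ already forces the form of the whole bracket.

\begin{corollary}
Consider a biquadratic Poisson bracket whose variables cannot be split into two mutually commuting non-empty sets. If $M_{12}M_{12}^T$ has three distinct eigenvalues, then M\"obius transformations put the bracket into the form \eqref{eq:answer} with $\wp$ elliptic.
\end{corollary}

\begin{proof}
Call $\{i,j\}$ \emph{regular} if $M_{ij}M_{ij}^T$ has distinct eigenvalues. This is symmetric in $i,j$, and it implies that $M=M_{ij}$ is non-degenerate. By Lemma \ref{lem:sym}(b), a symmetry of $f_{ij}$ corresponds to skew-symmetric matrices $Z_1,Z_2$ with $Z_1M=MZ_2$. Then $Z_1$ commutes with $MM^T$. It is thus diagonal in an orthonormal basis, so $Z_1=0$. Likewise $Z_2=0$.

Hence, if $\{i,j\}$ is regular and $f_{ik}\ne0$ for a third index $k$, the triple $\{i,j,k\}$ is of type (III). Lemma \ref{lem:unique}, applied to $x_i$ and $x_j$, and Lemma \ref{lem:disc} show that all three pairs are regular in the coordinates of that type. Lemma \ref{lem:unique} then applies to $x_k$ as well, so they are regular in the given coordinates. By the hypothesis on the variables, a maximal set containing $1,2$ whose pairs are all regular must contain every index. Theorem \ref{th:nondeg} now applies, and $J$ has distinct eigenvalues.
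\end{proof}

\section{Applications to families of vector fields}\label{sec:app}

\subsection{Parametrisation of multiple waves}

The construction of multiple waves in \cite[Section 6]{GL} requires an integrable system whose solutions parametrise the leaves spanned by $X_1,\ldots,X_r$. Theorem \ref{th:bases} provides such a system in closed form for every quasi-rectifiable Lie algebra. Put $\sigma_\beta=\sum_{i\in B_\beta}y_i$ and
\[
g^i(y)=\begin{cases}
\dfrac{(y_i-y_j)(y_i-y_l)}{y_j-y_l},& C_\alpha=(i,j,l)\text{ in cyclic order},\\[2ex]
\sigma_\beta,& i\in B_\beta,\\[1ex]
\prod_\beta\sigma_\beta^{\lambda_{\beta i}},& i\in K.
\end{cases}
\]
We work where all $\sigma_\beta$ are positive and the variables of each triple are distinct.

\begin{proposition}
Let the real vector fields $X_1,\ldots,X_r$ satisfy \eqref{eq:normal}. Then the system
\begin{equation}\label{eq:waves}
\frac{\partial u}{\partial y_i}=\frac{X_i(u)}{g^i(y)},\qquad i=1,\ldots,r,
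\end{equation}
is integrable. If $X_1\wedge\dots\wedge X_r\ne0$, there are local coordinates in which $X_i=g^i(y)\,\partial/\partial y_i$.
\end{proposition}

\begin{proof}
By \eqref{eq:aij}, the vector fields $\partial_{y_i}+X_i/g^i$ commute provided that $g^i\partial_{y_i}\ln|g^j|=a_{ij}$ for $i\ne j$. For a cyclic triple $(1,2,3)$, this follows from
\[
\partial_{y_1}\ln|g^2|=-\partial_{y_1}\ln|g^3|=\frac1{y_1-y_2}-\frac1{y_1-y_3}=\frac1{g^1}.
\]
The remaining cases are immediate. For the second claim, solve \eqref{eq:waves} with the initial value $z$ ranging over a transversal to the leaves. The map $(y,z)\mapsto u(y;z)$ is a local diffeomorphism taking $g^i\partial_{y_i}$ to $X_i$.
\end{proof}

For example, take one block $\{1\}$, the set $K=\{2,3\}$ and $\lambda=(1,-1)$. The substitution $y_1=e^{\tau}$ then gives the three-wave system found in \cite{GL} for $\mathfrak r_{3,-1}$.

\subsection{Hamiltonian families}

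Let $X_1,\ldots,X_r$ be a quasi-rectifiable family of Hamiltonian vector fields on a symplectic manifold. By \cite[Theorem 4.2]{GL}, their Hamiltonians $h_1,\ldots,h_r$ locally satisfy \eqref{eq:bracket}. They are functionally independent, so \eqref{eq:jac} holds. Every quasi-rectifiable bracket arises locally in this way, because Poisson manifolds have local symplectic realisations \cite{We}. A reparametrisation corresponds to the rescaling $X_i\mapsto\phi_i'(h_i)X_i$.

Theorem \ref{th:main} therefore applies to every such family near the points of a dense open set. After the rescaling, each $h_j$ with $\{i,j\}\notin\mathcal M$ obeys a Riccati equation along the flow of $X_i$. Its coefficients depend only on the conserved function $h_i$. These $h_j$ are thus elementary functions of time, whatever the original $f_{ij}$ were.

\section{Appendix: Indecomposable Lie algebras up to dimension six}

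Apart from $\mathfrak{sl}_2$ and the one-dimensional Lie algebra, the indecomposable quasi-rectifiable Lie algebras of dimension at most six are the $\mathfrak a\ltimes\mathfrak v$ of Table \ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|l|}
\hline
Dimension & $\dim\mathfrak a$ & Weights & Conditions\\ \hline
2 & 1 & $1$ & \\ \hline
3 & 1 & $1,a$ & $a\ne0$\\ \hline
4 & 1 & $1,a,b$ & $ab\ne0$\\ \hline
5 & 1 & $1,a,b,c$ & $abc\ne0$\\ \hline
5 & 2 & $(1,0),(0,1),(a,b)$ & $ab\ne0$\\ \hline
6 & 1 & $1,a,b,c,d$ & $abcd\ne0$\\ \hline
6 & 2 & $(1,0),(0,1),(a,b),(c,d)$ & $ab\ne0$, $(c,d)\ne(0,0)$\\ \hline
\end{tabular}
\caption{Solvable indecomposable quasi-rectifiable Lie algebras. Two entries are isomorphic exactly when their weights agree up to order and a linear isomorphism of $\mathfrak a$.}\label{tab}
\end{table}

\end{document}
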